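\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wbar}{\overline{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of a $\dbar$-integration formula]
{A short proof of the $\dbar$-integration formula for weighted
homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32W05, 32A26}
\keywords{Cauchy-Riemann equations, weighted homogeneous varieties,
Cartan's formula}

\begin{document}
\begin{abstract}
Let $\lambda$ be a bounded, compactly supported, $\dbar$-closed
$(0,1)$-form on a weighted homogeneous variety $\Sigma\subset\cc^n$.
Ruppenthal and Zeron found an explicit integral $g$ which satisfies
$\dbar g=\lambda$ at the regular points of $\Sigma$. We derive their
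theorem from Cartan's formula and the Cauchy-Pompeiu formula for a single
smooth function of one variable. Neither local parametrizations of
$\Sigma$ nor extension theorems for the $\dbar$-equation are needed, and
the same argument applies to forms of higher degree.
\end{abstract}

\maketitle
\section{Introduction}

Integral formulas are among the basic tools for solving the
$\dbar$-equation, but they are much harder to come by on a singular variety
than on a domain in $\cc^n$. The general Koppelman formulas of Andersson
and Samuelsson \cite{AS}, for instance, are built from residue currents.
For weighted homogeneous varieties and compactly supported data, however,
Ruppenthal and Zeron \cite{RZ1} discovered that one integration over the
complex plane is enough.

Their proof parametrizes pieces of the variety by products
$\cc^*\times U$, where $U$ is a chart of a slice. The pulled-back form is
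shown to stay $\dbar$-closed across $\{0\}\times U$ by an extension
theorem. The equation is then solved on $\cc\times U$ by a Cauchy transform
with parameters, and the solution is identified with the proposed integral.
If the origin is a regular point, the extension theorem is needed once
more. The sequel \cite{RZ2} on forms of higher degree follows the same
plan, and the version for cones in \cite[\S\S3--4]{Ru} carries it out on
the blow-up of the origin. The purpose of this note is to give a direct
proof which needs none of these steps.

\begin{definition}\label{whs}
Fix a vector $\beta=(\beta_1,\dots,\beta_n)$ of positive integers, and put
$$\phi_w(z)\,:=\,(w^{\beta_1}z_1,\dots,w^{\beta_n}z_n)
\quad\hbox{for}\quad w\in\cc,\ z\in\cc^n.$$
A subvariety $\Sigma\subset\cc^n$ is \textbf{weighted homogeneous} with
respect to $\beta$ if it is cut out by finitely many polynomials $Q_j$ such
that $Q_j\circ\phi_w=w^{d_j}Q_j$ for all $w\in\cc$, with integers
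$d_j\geq1$.
\end{definition}

The point $\phi_w(z)$ is written $w^\beta*z$ in \cite{RZ1}. We denote by
$\Sigma^*$ the manifold of regular points of $\Sigma$, and measure forms
and volumes on it with the metric inherited from $\cc^n$. The variety may
be reducible, of mixed dimension, and arbitrarily singular. A \emph{test
form} is a smooth form with compact support in $\Sigma^*$, and all
$\dbar$-equations are meant in the sense of distributions. Here is the
result to be proved.

\begin{theorem}[\textbf{Main}; Ruppenthal--Zeron \cite{RZ1}]\label{main}
Suppose that $\Sigma\subset\cc^n$ is weighted homogeneous with respect to
$\beta$. Let $\lambda=\sum_kf_k\,d\overline{z_k}$, where $f_1,\dots,f_n$
are bounded Borel functions with compact support in $\Sigma$. Then the
integrals in
\begin{equation}\label{formula}
g(z):=\sum_{k=1}^n\frac{\beta_k}{2\pi i}\int_{w\in\cc}
f_k(\phi_w(z))\,\frac{\overline{w^{\beta_k}z_k}\;dw\wedge d\wbar}
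{\wbar\,(w-1)}
\end{equation}
converge absolutely at every $z\in\Sigma$. If $\dbar\lambda=0$ on
$\Sigma^*$, then $\dbar g=\lambda$ on $\Sigma^*$.
\end{theorem}

The idea is to fix a test form $\psi$ and to study the function
$u(w)=\int\phi_w^*\lambda\wedge\psi$. It is smooth on
$\cc^*=\cc\setminus\{0\}$ however rough $\lambda$ may be, since $\phi_w$
can be moved onto $\psi$. Cartan's formula computes
$\partial u/\partial\wbar$, and the Cauchy-Pompeiu formula for the value
$u(1)$ is then exactly the equation $\dbar g=\lambda$ tested against
$\psi$.

This is modelled on the classical homotopy proof of the Poincar\'e lemma,
with Cauchy-Pompeiu in place of the fundamental theorem of calculus.
Cartan's formula is also a familiar tool for studying group actions on
Dolbeault cohomology; see \cite{Kl} and \cite[\S31.3]{OV}. Formula
\eqref{formula}, and with it the idea of integrating a Cauchy kernel along
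the orbits, belongs to \cite{RZ1}.

Apart from Fubini's theorem, we use only these two classical formulas, and
only for smooth objects. Cartan's formula says that
$L_X=d\,\iota_X+\iota_X\,d$, where $L_X$ is the Lie derivative along a
vector field $X$ and $\iota_X$ is contraction with $X$. The Cauchy-Pompeiu
formula \cite[Theorem~1.2.1]{Ho} says that
\begin{equation}\label{pompeiu}
2\pi i\,u(1)=\int_{bA}\frac{u(w)\,dw}{w-1}
+\int_A\frac{\partial u}{\partial\wbar}\,\frac{dw\wedge d\wbar}{w-1}
\end{equation}
if $A\Subset\cc$ is a smoothly bounded domain containing $1$, and $u$ is of
class $C^1$ near $\overline{A}$.

Section~\ref{section:main} contains the complete proof of
Theorem~\ref{main}. In Section~\ref{section:higher} we record what the
argument gives for $(0,q)$-forms.

\section{Proof of Main Theorem}\label{section:main}

The integrands in \eqref{formula} vanish when $z=0$. For any other
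$z\in\Sigma$ they have compact support in $w$, and they are bounded by a
constant times $1/|w-1|$ because $\beta_k\geq1$. This proves the first
assertion.

The maps $\phi_w$, $w\in\cc^*$, form a connected group of automorphisms of
$\Sigma$, so they preserve each connected component of $\Sigma^*$. Fix one
component $M$, of dimension $d\geq1$; in dimension zero there is nothing to
prove. One estimate settles all remaining questions of convergence.

\begin{lemma}\label{decay}
Let $\alpha$ be a bounded Borel form on $M$ which vanishes outside a ball
$B=\{\|z\|\leq R\}$, and let $\chi$ be a test form on $M$ of degree
$2d-\deg\alpha\geq1$. Then there is a constant $C$ such that
$$\int_M|\phi_w^*\alpha\wedge\chi|\,\leq\,\frac{C}{1+|w|}
\quad\hbox{for all}\quad w\in\cc^*.$$
\end{lemma}

\begin{proof}
For $|w|\leq1$ the linear map $\phi_w$ has norm at most $|w|$, so the forms
$\phi_w^*\alpha$ are uniformly bounded and the estimate holds. For
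$|w|\geq1$ we change variables and apply the same observation to
$\phi_{1/w}$. As $\chi$ has positive degree, we get
$$\int_M|\phi_w^*\alpha\wedge\chi|=\int_M|\alpha\wedge\phi_{1/w}^*\chi|
\,\leq\,\frac{C'}{|w|}\,\vol\big(B\cap\phi_w(K)\big),$$
where $K$ is the support of $\chi$. These volumes are bounded, because the
sets $B\cap\phi_w(K)$, $|w|\geq1$, lie in one compact subset of $M$.
Indeed, if $0\notin K$, they are empty for $|w|>R/\dist(0,K)$. If $0\in K$,
then $M$ is an invariant neighborhood of $0$ in $\Sigma$. Every orbit
accumulates at $0$, so that $M=\Sigma$ and $B\cap M$ is compact.
\end{proof}

Write $w=e^{a+ib}$, and let $X$ and $Y$ be the real vector fields on $M$
which generate the commuting flows $\phi_{e^a}$ and $\phi_{e^{ib}}$. Then
\begin{equation}\label{field}
\wbar\frac{\partial}{\partial\wbar}
=\frac12\Big(\frac{\partial}{\partial a}+i\frac{\partial}{\partial b}\Big)
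\quad\hbox{and}\quad
\frac12(X+iY)=\sum_{k=1}^n\beta_k\overline{z_k}
\frac{\partial}{\partial\overline{z_k}}.
\end{equation}
Let $\iota$ be contraction with this last field, which is of type $(0,1)$.
The function $h:=\iota\lambda=\sum_k\beta_k\overline{z_k}f_k$ is bounded
and vanishes outside a ball, and \eqref{formula} reads
\begin{equation}\label{intrinsic}
g=\frac1{2\pi i}\int_{\cc^*}(\phi_w^*h)\,
\frac{dw\wedge d\wbar}{\wbar\,(w-1)}.
\end{equation}
Now $\big(|w|\,|w-1|\,(1+|w|)\big)^{-1}$ is integrable over $\cc$. By
Lemma~\ref{decay} with $\alpha=h$, the integral of \eqref{intrinsic}
against any test form of top degree therefore converges absolutely as a
double integral. Thus $g$ is locally integrable on $M$, and Fubini's
theorem applies.

Assume that $\dbar\lambda=0$, and fix a test form $\psi$ of bidegree
$(d,d-1)$ on $M$. Put $\psi_w:=\phi_{1/w}^*\psi$ and
$$u(w):=\int_M\phi_w^*\lambda\wedge\psi=\int_M\lambda\wedge\psi_w,
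\qquad w\in\cc^*.$$
The test forms $\psi_w$ depend smoothly on $w$, and locally in $w$ their
supports stay in a compact subset of $M$. So $u$ is smooth and may be
differentiated under the second integral sign. We have
$\partial\psi_w/\partial a=-L_X\psi_w$ and
$\partial\psi_w/\partial b=-L_Y\psi_w$. Hence \eqref{field} and Cartan's
formula give
\begin{equation}\label{cartan}
\wbar\,\frac{\partial\psi_w}{\partial\wbar}
=-\dbar(\iota\psi_w)-\iota(\dbar\psi_w),
\end{equation}
since the exterior derivative equals $\dbar$ on forms of holomorphic degree
$d$.

Wedge \eqref{cartan} with $\lambda$ and integrate over $M$. The first term
on the right contributes nothing, because $\iota\psi_w$ is a test form and
$\dbar\lambda=0$. For the second, note that $\lambda\wedge\dbar\psi_w=0$,
its degree being $2d+1$. Contracting this pointwise identity yields
$\lambda\wedge\iota(\dbar\psi_w)=h\,\dbar\psi_w$. Therefore
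\begin{equation}\label{derivative}
\wbar\,\frac{\partial u}{\partial\wbar}
=-\int_Mh\,\dbar\psi_w=-\int_M(\phi_w^*h)\,\dbar\psi.
\end{equation}

Finally, apply \eqref{pompeiu} on the annulus
$\{\epsilon<|w|<1/\epsilon\}$ and let $\epsilon\to0$. The integrals over
both boundary circles tend to zero, since $|u(w)|\leq C/(1+|w|)$ by
Lemma~\ref{decay}. Using \eqref{derivative}, Fubini's theorem and
\eqref{intrinsic}, we obtain
$$\int_M\lambda\wedge\psi\,=\,u(1)
\,=\,\frac1{2\pi i}\int_{\cc^*}\frac{\partial u}{\partial\wbar}\,
\frac{dw\wedge d\wbar}{w-1}\,=\,-\int_Mg\,\dbar\psi.$$
As $\psi$ and $M$ were arbitrary, this says that $\dbar g=\lambda$ on all
of $\Sigma^*$, including the origin if it is a regular point.
Theorem~\ref{main} is proved.\qed

\section{Forms of Higher Degree}\label{section:higher}

The degree of $\lambda$ affected only the signs in the argument above.
Moreover, pointwise bounds on the coefficients $f_k$ served only to define
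$g$ at every point: Lemma~\ref{decay} holds just as well for essentially
bounded forms. We thus also recover the case $\sigma=0$ of the
$\dbar$-solution formula in \cite[Theorem~2]{RZ2}, in the following form.

\begin{theorem}[\textbf{Higher degree}]\label{higher}
Let $\Sigma$ be weighted homogeneous and $q\geq1$. Let $\lambda$ be an
essentially bounded, $\dbar$-closed Borel $(0,q)$-form on $\Sigma^*$ which
vanishes outside a ball, and put $h:=\iota\lambda$. Then the integral
\eqref{intrinsic}, taken coefficient by coefficient, converges almost
everywhere on $\Sigma^*$ and defines a locally integrable $(0,q-1)$-form
$g$ with $\dbar g=\lambda$.
\end{theorem}

\begin{proof}
We may work on a component $M$ of dimension $d\geq q$, for $\lambda$
vanishes on the others. Convergence and local integrability follow from
Lemma~\ref{decay} as before. Define $u$ with a test form $\psi$ of bidegree
$(d,d-q)$. Equation \eqref{cartan} is unchanged, while contracting
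$\lambda\wedge\dbar\psi_w=0$ now gives
$\lambda\wedge\iota(\dbar\psi_w)=(-1)^{q-1}h\wedge\dbar\psi_w$. So
\eqref{derivative} becomes
$$\wbar\,\frac{\partial u}{\partial\wbar}
=(-1)^q\int_M\phi_w^*h\wedge\dbar\psi.$$
Lemma~\ref{decay} and \eqref{pompeiu} then yield
$\int_M\lambda\wedge\psi=(-1)^q\int_Mg\wedge\dbar\psi$, which is the
equation $\dbar g=\lambda$.
\end{proof}

\end{document}
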